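# Iterative Recovery of Discrete Structures under Pointwise Error Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Zhang proved a general linear convergence theorem for iterative recovery of discrete labels. We prove a theorem with weaker hypotheses and a stronger conclusion. Their uniform bounds on sums of squared errors are replaced by a one-sided tail bound for each fixed pair of labelings. In two applications, this reduces the required signal from polynomial to logarithmic in the number of clusters or objects. For $p$ points from $k$ Gaussian clusters in $\mathbb R^d$ with separation $\Delta$, Lloyd's algorithm converges locally to the optimal error when $\Delta^2\ge(16+c)\log k$ and $\Delta^2\gg 1+kd/p$. The earlier requirement was $\Delta^2\gg k^2(1+kd/p)$. A normalized iteration remains optimal in arbitrarily high dimension. It yields the sharp minimax exponent and the exact recovery threshold for all $k=o(p)$ and $d\gg\log k$. For synchronization of permutations of $d$ objects, the signal needed for local convergence falls from order $d\log d$ to $(4+c)\log d$, and the constant $4$ is sharp.

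## 1 Introduction

The unknown in many statistical problems is a vector of labels $z^*=(z_1^*,\dots,z_p^*)$. Cluster memberships, ranks, signs and group elements are all of this kind. The likelihood is usually hard to maximize over such vectors, so one starts from a rough estimate and repeatedly gives each coordinate its best label in light of the current estimate. Lloyd's algorithm and the projected power method are familiar examples. The main difficulty in their analysis is that every iterate depends on the same data that are used to update it.

Gao and Zhang [6] developed a general theory for these algorithms. Their main result, Theorem 3.1 of [6], gives
$$\ell(z^{(t)})\le 2\xi_{\rm ideal}+\tfrac12\,\ell(z^{(t-1)})\qquad\text{for all }t\ge1,\tag{1.1}$$
where $\ell$ is a weighted Hamming loss and $\xi_{\rm ideal}$ bounds the loss of one step started at $z^*$. Their hypotheses control a sum of squared perturbations, taken at the worst competing label of each coordinate and uniformly over a neighborhood of $z^*$. This is costly when there are many labels. The resulting conditions are $\Delta^2\gg k^2(1+kd/p)$ in clustering and $p\lambda^2\gg d\log d$ in permutation synchronization, where $\lambda$ is the signal strength. In both problems the ideal error is already small at logarithmic signal strength.

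The purpose of this paper is to remove that cost. Informally, our main result is
$$\ell(z^{(t)})\le \xi+\max\{\zeta,\ \rho\,\ell(z^{(t-1)})\}\qquad\text{for all }t\ge1,\tag{1.2}$$
where $\xi$ is an ideal error and $\zeta$ is an explicit entropy term. The only hypothesis on the perturbations is a tail bound for one real random variable attached to each *fixed* pair of labelings. Under the hypotheses of [6], (1.2) holds with $\xi\le\xi_{\rm ideal}$, $\zeta=0$ and $\rho=4/9$, so it contains (1.1). In our applications $\zeta$ is negligible and $\rho=o(1)$.

The first application is to Gaussian mixtures with clusters of size about $p/k$. Put $r^2=\Delta^4/(\Delta^2+2kd/p)$. When $r\to\infty$ and $r^2\ge(16+c)\log k$, a parallel form of Hartigan's algorithm [8] converges locally to a misclustering proportion of at most
$$k\exp\big(-(1+o(1))r^2/8\big).$$
So does Lloyd's algorithm if $\Delta^2\gg kd/p$. We show that size-constrained $k$-means is a valid initializer throughout this range, and we prove a matching lower bound for $d\gg\log k$. The exact recovery threshold is therefore
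$$\Delta_*^2=4\log(pk)\left(1+\sqrt{1+\frac{kd}{p\log(pk)}}\right)\tag{1.3}$$
for every $k=o(p)$. The second application is to permutation synchronization, where local convergence holds as soon as $p\lambda^2\ge(4+c)\log d$. The iterations take polynomial time, but the initializers that cover the logarithmic range do not.

For Lloyd's algorithm, the closest results are those of Lu and Zhou [15] and of [6]. Both need $\Delta^2$ of order at least $k^2(1+kd/p)$. The sharp guarantee for spectral clustering in [14] also needs a separation polynomial in $k$. Logarithmic separation is known to suffice for local convergence of EM [10, 18], where the target is the centers and the sample size is at least of order $kd$. With polynomially many samples, Li and Liu [12] cluster efficiently at nearly logarithmic separation.

In high dimension, Ndaoud [16] found the sharp exponent for two symmetric clusters, using an iteration that removes the influence of each point on its own update. Chen and Yang [2] found the exact recovery threshold for $k\lesssim\log p/\log\log p$. It is (1.3) with $\log p$ in place of $\log(pk)$, and our result shows that the formula changes when $k$ is a power of $p$. For general $k$, bounds of the form $e^{-cr^2}$ with unspecified constants are known for a semidefinite program when $r^2\gtrsim k$ [7], and for exact $k$-means when $r^2\gtrsim\log k$ [4]. Lederman et al. [11] show that in very high dimension Lloyd's algorithm stalls in situations where Hartigan's does not. To our knowledge, the sharp exponent was not previously known for general $k$ and $d$.

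For permutation synchronization, Nguyen and Zhang [17] attain the optimal exponent by a spectral method, and Liu, Yue and So [13] analyze the power method over general subgroups of the orthogonal group. Huroyan and Lerman [9] work with a corruption model and ask whether the linear dependence on $d$ in their guarantees can be made logarithmic when the data are reused. We prove the local statement under Gaussian noise. Their model is not treated here.

The weighted loss and the comparison with an ideal step are taken from [6]. Paying for the entropy of a labeling with its loss is standard in the analysis of maximum likelihood [19], and union bounds over pairs of error sets appear in the clean-up step for planted problems [1]. Our contribution is to apply such a bound only to the difference between the actual and the ideal step, which leaves the ideal error intact.

*Organization.* Section 2 describes the framework and Section 3 states the main theorem. Clustering is treated in Section 4 and permutation synchronization in Section 5. Section 6 lists limitations, and Section 7 contains the proofs.

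*Notation.* We write $[k]=\{1,\dots,k\}$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\langle\cdot,\cdot\rangle$ the trace inner product. The standard Gaussian tail is $\bar\Phi$. Limits are taken as $p\to\infty$, and all model parameters may depend on $p$. The relation $a\lesssim b$ means $a\le Cb$ for a constant $C$.

## 2 A General Framework of Scores and Algorithms

Let $z^*\in[k]^p$ with $k\ge2$. For each coordinate $j$, label $a$ and labeling $z$, a *score* $D_j(a;z)$ is computed from the data. Starting from an initializer $z^{(0)}$, which may depend on the data in any way, the algorithm is
$$z_j^{(t)}\in\operatorname*{argmin}_{a\in[k]}D_j(a;z^{(t-1)}),\qquad j\in[p],\ t\ge1.\tag{2.1}$$
Ties are broken arbitrarily.

**Structured Linear Models.** Algorithm 1 of [6] is the case
$$D_j(a;z)=\tfrac12\|T_j-\nu_j(\hat B(z),a)\|^2.$$
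Here $T_j$ is a local statistic, $\hat B(z)$ is the least-squares estimate of a nuisance parameter given $z$, and $\nu_j(B,a)$ is a surrogate for the mean $\mu_j(B,a)$ of $T_j$.

**Clustering in Gaussian Mixture Model.** The columns $Y_j\sim\mathcal N(\theta_{z_j^*},I_d)$ of $Y\in\mathbb R^{d\times p}$ are independent. Let $n_a(z)$ and $\hat\theta_a(z)$ be the size and sample mean of cluster $a$ under $z$, and set
$$D_j(a;z)=\tfrac12\,c_{ja}(z)\,\|Y_j-\hat\theta_a(z)\|^2.$$
*Lloyd's iteration* has $c_{ja}=1$. *Hartigan's iteration* has $c_{ja}=n_a(z)/(n_a(z)-1)$ if $z_j=a$, and $c_{ja}=n_a(z)/(n_a(z)+1)$ otherwise. It sends each point to the cluster that would minimize the $k$-means objective if that point alone were moved. Labelings with a cluster of size below two will not occur in our analysis.

**Permutation Synchronization.** The labels $Z_j^*$ belong to the set $\mathcal P_d$ of $d\times d$ permutation matrices, with $d\ge2$. For $i<j$ we observe $Y_{ij}=\lambda Z_i^*Z_j^{*T}+W_{ij}$, where $\lambda>0$ and all noise entries are independent standard Gaussians. Put $Y_{ji}=Y_{ij}^T$. The score
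$$D_j(V;Z)=-\lambda\Big\langle\sum_{i\ne j}Y_{ji}Z_i,\ V\Big\rangle$$
gives the projected power method, whose iterates do not depend on the value of $\lambda$. This is the algorithm of [6, Section 8.3], with the sign of $\lambda$ known and the diagonal blocks removed.

## 3 Convergence Analysis

**The Loss.** Fix weights $w_j(b)>0$ for $b\ne z_j^*$, let $w_{\min}$ be the smallest of them, and set $w_j(z_j^*)=0$. Define
$$\ell(z)=\sum_{j=1}^pw_j(z_j),\qquad h(z)=\#\{j:z_j\ne z_j^*\}\le\ell(z)/w_{\min}.$$

**Error Decomposition.** For $b\ne z_j^*$, the *margin* of the true label over $b$ is
$$M_j(b;z)=\chi_j(b)\,\{D_j(b;z)-D_j(z_j^*;z)\}.$$
The normalizers $\chi_j(b)>0$ may be chosen freely, and they equal one in Sections 4 and 5. An update from $z$ can select $b$ only if $M_j(b;z)\le0$. The ideal error counts the coordinates whose margin is small at the truth:
$$\xi(\delta)=\sum_{j=1}^p\max_{b\ne z_j^*}w_j(b)\,\mathbf 1\{M_j(b;z^*)\le\delta w_j(b)\}.$$
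For a second labeling $u$, regarded as a list of possible new mistakes, define
$$R(u;z)=\sum_{j:u_j\ne z_j^*}\{M_j(u_j;z^*)-M_j(u_j;z)\}.$$
This is the total margin lost on that list by using $z$ in place of $z^*$.

**Conditions for Convergence.** Fix $\tau,\delta,s>0$, $\rho\in(0,1)$ and $K\ge0$. Call a pair $(z,u)$ *admissible* if
$$\ell(z)\le\tau,\qquad\ell(u)>\rho\,\ell(z),\qquad h(u)\le1+\tau/w_{\min}.$$
Put
$$\Psi(s)=\sum_{j=1}^p\sum_{b\ne z_j^*}e^{-sw_j(b)},\qquad\zeta=\frac{4\Psi(s)}{s}\,\mathbf 1\{K>0\}.$$

**Condition I** (pointwise error control). There is an event $\mathcal E$ of probability at least $1-\eta_1$ such that, for each fixed admissible pair,
$$\mathbb P\big(\mathcal E\cap\{R(u;z)>\delta\ell(u)\}\big)\le K\exp(-3s\,\ell(u)/\rho).$$

**Condition II** (ideal error). With probability at least $1-\eta_2$, $\xi(\delta)+\zeta\le(1-\rho)\tau$.

**Condition III** (initialization). With probability at least $1-\eta_3$, $\ell(z^{(0)})\le\tau$.

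Condition I has no supremum inside the probability. It can be checked as though the current iterate were independent of the data.

**Convergence Guarantee.**

**Theorem 3.1.** *Under Conditions I–III, with probability at least $1-\eta_1-\eta_2-\eta_3-Ke^{-sw_{\min}/2}$,*
$$\ell(z^{(t)})\le\xi(\delta)+\max\{\zeta,\ \rho\,\ell(z^{(t-1)})\}\qquad\text{for all }t\ge1.$$

When $K=0$ the proof is pathwise, so the weights may depend on a random design.

To compare this with [6], we recall the hypotheses used there. The weights are $w_j(b)=\|\mu_j(B^*,b)-\mu_j(B^*,z_j^*)\|^2\ge\Delta_{\min}^2>0$, and the score difference is decomposed as
$$D_j(b;z)-D_j(z_j^*;z)=N_j(b)+\tfrac12\Delta_j(b)^2-H_j(b)-F_j(b;z)-G_j(b;z).\tag{3.1}$$
Here $N_j(b)$ is the noise term of the ideal step, $\Delta_j(b)^2>0$, and $F_j$ and $G_j$ vanish at $z=z^*$. Their ideal error is
$$\xi_{\rm ideal}(\delta)=\sum_j\sum_{b\ne z_j^*}w_j(b)\,\mathbf 1\{N_j(b)\le-\tfrac{1-\delta}2\Delta_j(b)^2\}.$$
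Conditions A–E of [6] require the following for all $z$ with $\ell(z)\le\tau$, all $J\subset[p]$ and all $j$ and $b\neq z_j^*$, with failure probabilities summing to $\eta$:
$$\text{(A)}\quad\sum_j\max_b\frac{w_j(b)F_j(b;z)^2}{\Delta_j(b)^4}\le\frac{\delta^2\ell(z)}{256},$$
$$\text{(B)}\quad\sum_{j\in J}\max_b\frac{w_j(b)G_j(b;z)^2}{\Delta_j(b)^4}\le\frac{\delta^2\ell(z)}{256}\Big(1+\frac{4\Delta_{\min}^2|J|}\tau\Big),$$
$$\text{(C)}\ \ |H_j(b)|\le\tfrac\delta4\Delta_j(b)^2,\qquad\text{(D)}\ \ \xi_{\rm ideal}(\delta)\le\tfrac\tau4,\qquad\text{(E)}\ \ \ell(z^{(0)})\le\tau.$$

**Corollary 3.1.** *Conditions A–E imply Conditions I–III with $K=0$, $\rho=4/9$, and $\delta/4$ in place of $\delta$. With probability at least $1-\eta$,*
$$\ell(z^{(t)})\le\xi_{\rm ideal}(\delta)+\tfrac49\,\ell(z^{(t-1)})\qquad\text{for all }t\ge1.$$

Theorem 3.1 therefore covers every application of (1.1). Its main benefit is that Condition I can be verified at much lower signal strength, as the next two sections show.

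## 4 Clustering in Gaussian Mixture Model

Suppose that every true cluster has at least $m$ points and that $\|\theta_a-\theta_b\|\ge\Delta$ for $a\ne b$. Take $w_j(b)=\|\theta_b-\theta_{z_j^*}\|^2$, and define
$$\kappa=\Big(1+\frac{2d}{m\Delta^2}\Big)^{-1},\qquad r^2=\kappa\Delta^2=\frac{\Delta^4}{\Delta^2+2d/m}.$$
Let $h_*(\hat z)=\min_\pi h(\pi\circ\hat z)$, where $\pi$ ranges over the permutations of $[k]$.

We begin with a lower bound. Fix a sequence $\beta$ with $\sqrt{k/p}\le\beta=o(1)$. Let $\mathcal M(\Delta)$ be the set of $(\theta,z^*)$ with separation at least $\Delta$ and all cluster sizes in $[(1-\beta)p/k,(1+\beta)p/k]$. For this class we take $m=(1-\beta)p/k$.

**Theorem 4.1.** *Assume $p/k\to\infty$, $d/\log k\to\infty$, $r\to\infty$, and $\log k\le r^2\le(8-c)\log(pk)$ for a constant $c>0$. Put $q=\min\{ke^{-r^2/8},e^{-r^2/16}\}$. For every fixed $\varepsilon_0>0$,*
$$\inf_{\hat z}\sup_{\mathcal M(\Delta)}\mathbb P\Big(h_*(\hat z)>\min\Big\{pq\,e^{-\varepsilon_0r^2},\ \frac p{3k}\Big\}\Big)\to1.$$

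When $r^2\ge16\log k$ we have $q=ke^{-r^2/8}$. This is the rate we will attain. Our assumptions for the upper bounds are
$$m\to\infty,\qquad m\ge\alpha p/k,\qquad r\to\infty,\qquad r^2\ge(16+c)\log k,\tag{4.1}$$
for constants $\alpha,c>0$. They place no further restriction on $d$ or on the largest distance between centers.

### 4.1 Conditions

For fixed $z$ and $u$, the variable $R(u;z)$ is a quadratic form in $Y$. Condition I therefore reduces to a moment calculation.

**Lemma 4.1.** *Let $\gamma=(1+\tau/\Delta^2)/m\le1/4$, $\ell(z)\le\tau$ and $h(u)\le\gamma m$. Then $R(u;z)=\langle Y^TY,A\rangle$ for a deterministic symmetric matrix $A$. For Hartigan's iteration,*
$$\|A\|\lesssim\gamma,\qquad\operatorname{Var}R\lesssim\frac\gamma\kappa\{\ell(u)+\ell(z)\},\qquad|\mathbb ER|\lesssim\gamma\{\ell(u)+\ell(z)\}.$$
*For Lloyd's iteration the same bounds hold, with $d\,\ell(u)/(m\Delta^2)$ added to the last one.*

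The next lemma controls the ideal error.

**Lemma 4.2.** *If $m\to\infty$, $r\to\infty$ and $\delta\to0$, then for both iterations*
$$\mathbb E\,\xi(\delta)\le pk\Delta^2\exp\big(-(1-o(1))r^2/8\big).$$

### 4.2 Convergence

**Theorem 4.2.** *Assume (4.1). Consider Hartigan's iteration, or Lloyd's iteration under the additional assumption $d/(m\Delta^2)\to0$. Suppose that with probability at least $1-\eta$,*
$$\ell(z^{(0)})\le\tau\quad\text{for a deterministic }\tau=o(m\Delta^2).\tag{4.2}$$
*Then there is $\rho=o(1)$ such that, for large $p$ and with probability at least $1-\eta-2e^{-r}$,*
$$\ell(z^{(t)})\le pk\Delta^2\exp\big(-(1-o(1))r^2/8\big)+\rho\,\ell(z^{(t-1)})\qquad\text{for all }t\ge1,$$
*and*
$$h(z^{(t)})\le pk\exp\big(-(1-o(1))r^2/8\big)\qquad\text{for all }t\ge\log p.\tag{4.3}$$

For Lloyd's iteration the additional assumption gives $r^2=(1+o(1))\Delta^2$. The algorithm, the balance assumption and the initialization requirement are then those of [6, Theorem 4.1], while the condition $\Delta^2\gg k^2(1+kd/p)$ has been replaced by $\Delta^2\gg1+kd/p$ and $\Delta^2\ge(16+c)\log k$.

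Both iterations commute with relabeling. It is therefore enough that some relabeling of $z^{(0)}$ satisfies (4.2), in which case (4.3) holds for $h_*$.

### 4.3 Initialization

**Proposition 4.1.** *Assume (4.1), and suppose that all true cluster sizes are at most $C_0m$ for a constant $C_0$. Let $z^{(0)}$ minimize the $k$-means objective among labelings whose clusters all have at least $m$ points. With probability tending to one,*
$$\min_\pi\ell(\pi\circ z^{(0)})\le2m\Delta^2/r.$$

The constant $16$ cannot be lowered in this proposition. If $r^2\le(16-c)\log k$, then under the assumptions of Theorem 4.1 every estimator makes more than $p/(3k)$ errors in the worst case, and so violates (4.2).

**Corollary 4.1.** *Assume $p/k\to\infty$ and $d/\log k\to\infty$, and fix $c\in(0,1)$.*

1. *Suppose $r\to\infty$ and $(16+c)\log k\le r^2\le(8-c)\log(pk)$. Then the minimax number of errors over $\mathcal M(\Delta)$, in probability, is $pk\exp(-(1+o(1))r^2/8)$.*
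2. *Let $\Delta_*$ be given by (1.3). If $\Delta^2\ge(1+c)\Delta_*^2$, some estimator recovers the partition exactly with probability tending to one, uniformly over $\mathcal M(\Delta)$. If $\Delta^2\le(1-c)\Delta_*^2$, the worst-case probability of exact recovery tends to zero for every estimator.*

*The assumption on $d$ is used only for the lower bounds.*

A polynomial-time initializer is available when the signal is stronger. In our model, Theorem 1 of Giraud and Verzelen [7] gives the following. There are constants $c_1,c_2,c_3>0$ such that, if $s_0^2=\min(\Delta^2,m\Delta^4/d)\ge c_1p/m$, the rounded semidefinite relaxation of $k$-means satisfies $h_*\le pe^{-c_2s_0^2}$ with probability at least $1-c_3/p^2$.

**Corollary 4.2.** *Assume (4.1), $r^2\ge c_1k/\alpha$, and $\log(\max_{a,b}\|\theta_a-\theta_b\|/\Delta)=o(r^2)$. Then Hartigan's iteration, started from this relaxation, satisfies (4.3) for $h_*$ with probability tending to one.*

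Under this mild bound on the diameter, the unspecified constant in the exponent of [7] becomes the sharp one, in polynomial time and in every dimension.

## 5 Permutation Synchronization

Put $\Lambda^2=(p-1)\lambda^2$ and $w_j(V)=\Lambda^2\|V-Z_j^*\|_F^2$, so that $w_{\min}=4\Lambda^2$. The following lower bound adds the dependence on $d$ to the one in [6].

**Theorem 5.1.** *If $\Lambda\to\infty$, then*
$$\inf_{\hat Z}\sup_{Z^*}\mathbb E\min_{V\in\mathcal P_d}\frac1p\sum_{j=1}^p\mathbf 1\{\hat Z_j\ne Z_j^*V\}\gtrsim\min\{1,\ d^2\bar\Phi(\Lambda)\}.$$

In particular, the risk stays bounded away from zero if $\Lambda^2\le(4-c)\log d$. The constant $4$ comes from the recovery of a single planted Gaussian matching [3].

### 5.1 Conditions

**Lemma 5.1.** *Let $\gamma=\tau/((p-1)\Lambda^2)$. For any labelings $U$ and $Z$ with $\ell(Z)\le\tau$, the variable $R(U;Z)$ is Gaussian, with mean at most $\gamma\ell(U)/4$ and variance at most $2\gamma\ell(U)$.*

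**Lemma 5.2.** *Assume $\Lambda\to\infty$, $\Lambda^2\ge(4+c)\log d$ and $\delta\to0$. Then $\mathbb E\,\xi(\delta)$ and $\Psi(1)$ are both at most $pd^2\exp(-(1-o(1))\Lambda^2/2)$.*

### 5.2 Convergence

**Theorem 5.2.** *Assume $\Lambda\to\infty$ and $\Lambda^2\ge(4+c)\log d$ for a constant $c>0$. Suppose that with probability at least $1-\eta$, $\ell(Z^{(0)})\le\tau$ for a deterministic $\tau=o(p\Lambda^2)$. Then there is $\rho=o(1)$ such that, for large $p$ and with probability at least $1-\eta-2e^{-\Lambda}$,*
$$\ell(Z^{(t)})\le pd^2\exp\big(-(1-o(1))\Lambda^2/2\big)+\rho\,\ell(Z^{(t-1)})\qquad\text{for all }t\ge1.$$
*On the same event, $h(Z^{(t)})/p\le d^2\exp(-(1-o(1))\Lambda^2/2)$ for all $t\ge\log p$.*

The initialization requirement is the same as in [6], where $\Lambda^2\gg d\log d$ is assumed. By Theorem 5.1, the signal condition of Theorem 5.2 is the boundary of consistent recovery.

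### 5.3 Initialization

**Proposition 5.1.** *Assume $\Lambda\to\infty$ and $\Lambda^2\ge(8+c)\log d$. Let $Z^{(0)}$ maximize $\sum_{i<j}\langle Y_{ij},Z_iZ_j^T\rangle$ over $\mathcal P_d^p$. With probability tending to one, $\min_{V\in\mathcal P_d}\ell(Z^{(0)}V)\le2p\Lambda$.*

## 6 Discussion

We have shown that a tail bound for fixed labelings is enough to control an iteration that reuses its data. Several limitations remain.

1. *Computation.* The initializers in Propositions 4.1 and 5.1 require combinatorial search. For high-dimensional clustering with many clusters, the low-degree bounds of [4] suggest that a gap between efficient and optimal procedures is unavoidable.

2. *Remaining ranges.* We do not determine the clustering rate below $r^2=16\log k$, and our lower bound does not cover $d=O(\log k)$. For permutation synchronization with $\Lambda^2$ between $4\log d$ and $8\log d$, we prove local convergence but give no initializer.

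3. *Other models.* Theorem 3.1 makes no distributional assumption, but both applications use Gaussian noise. For the other examples in [6], we claim only the improvement given by Corollary 3.1.

## 7 Proofs

### 7.1 Proofs in Section 3

**Proof of Theorem 3.1.** We first make Condition I uniform. Since the loss is additive,
$$\sum_ze^{-s\ell(z)}=\prod_j\Big(1+\sum_{b\ne z_j^*}e^{-sw_j(b)}\Big)\le e^{\Psi(s)}.$$
An admissible pair with $\ell(u)>\zeta$ satisfies $3\ell(u)/\rho\ge\ell(z)+\ell(u)+\max(\zeta,w_{\min})$. Summing Condition I over all such pairs gives at most
$$K\exp\{2\Psi(s)-s\max(\zeta,w_{\min})\}\le Ke^{-sw_{\min}/2},$$
because $2\Psi(s)=s\zeta/2$ when $K>0$. Hence, with the stated probability, the inequalities in Conditions II and III hold and
$$R(u;z)\le\delta\ell(u)\quad\text{for all admissible }(z,u)\text{ with }\ell(u)>\zeta.\tag{7.1}$$

Work on this event. Let $\ell(z)\le\tau$, let $z'$ be an update of $z$, and put $L=\max\{\zeta,\rho\ell(z)\}$. Then $L\le\tau$. Define
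$$J=\{j:z_j'\ne z_j^*,\ M_j(z_j';z^*)>\delta w_j(z_j')\}.$$
The coordinates outside $J$ contribute at most $\xi(\delta)$ to $\ell(z')$. We claim that those in $J$ contribute at most $L$.

If not, choose an inclusion-minimal $J'\subset J$ with $\sum_{j\in J'}w_j(z_j')>L$. Minimality gives $(|J'|-1)w_{\min}\le L\le\tau$. Let $u$ equal $z'$ on $J'$ and $z^*$ elsewhere. Then $(z,u)$ is admissible and $\ell(u)>\zeta$. For $j\in J'$ we have $M_j(u_j;z)\le0$ by (2.1), while $M_j(u_j;z^*)>\delta w_j(u_j)$. Thus $R(u;z)>\delta\ell(u)$, which contradicts (7.1).

It follows that $\ell(z')\le\xi(\delta)+L\le\xi(\delta)+\zeta+\rho\tau\le\tau$. Induction on $t$ completes the proof. ∎

**Proof of Corollary 3.1.** Take $\chi_j(b)=w_j(b)/\Delta_j(b)^2$. By (3.1) and (C), the inequality $M_j(b;z^*)\le\delta w_j(b)/4$ implies $N_j(b)\le-(1-\delta)\Delta_j(b)^2/2$. Hence $\xi(\delta/4)\le\xi_{\rm ideal}(\delta)\le\tau/4$, which gives Condition II. Condition III is (E).

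By (3.1),
$$R(u;z)=\sum_{j:u_j\ne z_j^*}w_j(u_j)\frac{F_j(u_j;z)+G_j(u_j;z)}{\Delta_j(u_j)^2}.$$
Apply the Cauchy–Schwarz inequality, followed by (A) and (B) with $J=\{j:u_j\ne z_j^*\}$. Since $\Delta_{\min}^2|J|\le\ell(u)$ and $\ell(z)\le\tau$, we get
$$R(u;z)\le\frac\delta{16}\sqrt{\ell(u)}\Big(\sqrt{\ell(z)}+\sqrt{\ell(z)+4\ell(u)}\Big).$$
An admissible pair has $\ell(z)<9\ell(u)/4$, so the right side is at most $\frac\delta{16}(\frac32+\frac52)\ell(u)=\frac\delta4\ell(u)$. This is Condition I with $K=0$, where $\mathcal E$ is the event that (A) and (B) hold. ∎

### 7.2 Proofs in Section 4

We need two technical lemmas. The first is a standard Bernstein bound.

**Lemma 7.1.** *Let $g$ be a standard Gaussian vector and $X=g^TBg+\langle b,g\rangle+b_0$, with $B$ symmetric. For $y>0$, each of $\mathbb P(\pm(X-\mathbb EX)\ge y)$ is at most*
$$\exp\Big(-\frac{y^2}{2\operatorname{Var}X+4\|B\|y}\Big).$$

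*Proof.* Diagonalize $B$, with eigenvalues $\lambda_i$. For $0\le2t\|B\|<1$,
$$\log\mathbb Ee^{t(X-\mathbb EX)}=\sum_i\Big(-\tfrac12\log(1-2t\lambda_i)-t\lambda_i+\frac{t^2b_i^2}{2(1-2t\lambda_i)}\Big)\le\frac{t^2\operatorname{Var}X}{2(1-2t\|B\|)}.$$
Apply Markov's inequality with $t=y/(\operatorname{Var}X+2\|B\|y)$. The same argument applies to $-X$. ∎

Write $\Theta=\mathbb EY$. For a symmetric matrix $A$, the variable $\langle Y^TY,A\rangle$ has this form with $\|B\|=\|A\|$, and
$$\mathbb E\langle Y^TY,A\rangle=\operatorname{tr}(\Theta A\Theta^T)+d\operatorname{tr}A,\qquad\operatorname{Var}\langle Y^TY,A\rangle=4\|\Theta A\|_F^2+2d\|A\|_F^2.\tag{7.2}$$

The second lemma counts partitions. Suppose that $n$ points form $k$ true clusters with sizes in $[m,C_0m]$. Let $\mathcal Z$ be the set of partitions of these points into $k$ blocks of size at least $m$. For $z\in\mathcal Z$, let $N_{ab}$ be the number of points of true cluster $a$ in block $b$, let $N_b=\sum_aN_{ab}$, and set
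$$Q(z)=\sum_bQ_b,\qquad Q_b=\sum_aN_{ab}\Big(1-\frac{N_{ab}}{N_b}\Big).$$

**Lemma 7.2.** *If $Q(z)<m$, the blocks can be labeled so that at most $Q(z)$ points are mislabeled. If $m\to\infty$, $x\to\infty$ and $x\ge(1+c)\log k$ for a constant $c>0$, then*
$$\sum_{z\in\mathcal Z}e^{-xQ(z)}\le e^{o(m)}.$$

*Proof.* For each block, choose a true cluster with the most points in it, and call it the owner of the block. Let $F_b$ be the set of points of block $b$ outside its owner, and let $f=|F_b|$. The proportions $\pi_a=N_{ab}/N_b$ satisfy both $\sum_a\pi_a^2\le\pi_{\max}$ and $\sum_a\pi_a^2\le\pi_{\max}^2+(1-\pi_{\max})^2$. Hence $Q_b\ge f$ and $Q_b\ge2f(1-f/m)$. Fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)^2(1+c)>1$. Then $Q_b\ge\varphi(f)$, where $\varphi(f)=2(1-\varepsilon)f$ for $f\le\varepsilon m$ and $\varphi(f)=f$ otherwise.

Each true cluster that owns some block gives its label to one such block. Call the remaining blocks extra, and give them the unused labels. If there are $i$ extra blocks, then $i$ true clusters own no block. All their points lie in $\bigcup_bF_b$, so $Q\ge im$. In particular, $Q<m$ forces $i=0$, and then the number of mislabeled points is $\sum_b|F_b|\le Q$.

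The partition is determined by the sets $F_1,\dots,F_k$, the set of extra labels, and, for each extra block, its owner and the points it takes from that owner. Every other point carries its true label. Using $xQ\ge\varepsilon xim+(1-\varepsilon)x\sum_b\varphi(|F_b|)$, we obtain
$$\sum_{z\in\mathcal Z}e^{-xQ(z)}\le\big(1+k2^{C_0m}e^{-\varepsilon xm}\big)^k\Big(\sum_f\binom nfe^{-(1-\varepsilon)x\varphi(f)}\Big)^k.$$
The terms with $f\le\varepsilon m$ sum to at most $\exp(ne^{-2(1-\varepsilon)^2x})$. For $f>\varepsilon m$ we have $\binom nf\le(eC_0k/\varepsilon)^f$, so these terms eventually sum to at most $e^{-c'xm}$ for a constant $c'>0$. The logarithm of the bound is therefore at most
$$k^22^{C_0m}e^{-\varepsilon xm}+C_0mk^2e^{-2(1-\varepsilon)^2x}+ke^{-c'xm}.$$
This is $o(m)$, since $\log k\le x/(1+c)$. ∎

Let $g_a(z)\in\mathbb R^p$ be the indicator of $\{i:z_i=a\}$ divided by $n_a(z)$. With $e_j$ the $j$th basis vector, put $x_{ja}(z)=e_j-g_a(z)$. Then $D_j(a;z)=\frac12c_{ja}(z)\|Yx_{ja}(z)\|^2$. Moreover, $\|x_{ja}(z)\|^2$ equals $1-1/n_a(z)$ if $z_j=a$, and $1+1/n_a(z)$ otherwise. Hartigan's weights are thus $c_{ja}=\|x_{ja}\|^{-2}$. We abbreviate $n_a=n_a(z^*)$.

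**Proof of Lemma 4.1.** Since $h(z)\le\gamma m$, every cluster of $z$ has at least $3m/4$ points. Consider the $2h(u)$ pairs $(j,a)$ with $u_j\ne z_j^*$ and $a\in\{u_j,z_j^*\}$. Let $X$ be the matrix with columns $x_{ja}(z)$. Let $S$ be diagonal, with entry $c_{ja}(z)$ when $a=u_j$ and $-c_{ja}(z)$ when $a=z_j^*$. Define $X_*$ and $S_*$ in the same way at $z^*$, and put $F=X_*-X$. Then $R=\langle Y^TY,A\rangle$, where
$$2A=X_*S_*X_*^T-XSX^T=X_*(S_*-S)X_*^T+FSX_*^T+XSF^T.\tag{7.3}$$

Each $e_j$ occurs in two columns, and $\|g_a\|^2\lesssim1/m$. Hence $\|X\|$ and $\|X_*\|$ are at most $\sqrt2+O(\sqrt{h(u)/m})\lesssim1$. We also have $\|S\|\lesssim1$, and the entries of $S_*-S$ are $O(1/m)$.

The columns of $F$ are the vectors $f_a=g_a(z)-g_a(z^*)$, each repeated at most $h(u)$ times. Let $h_a$ be the size of the symmetric difference between the two versions of cluster $a$. Then $\|f_a\|^2=h_a/(n_an_a(z))$ and $\sum_ah_a=2h(z)$. By the Cauchy–Schwarz inequality,
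$$\|\Theta f_a\|^2=\Big\|\frac1{n_a(z)}\sum_{i:z_i=a}(\theta_{z_i^*}-\theta_a)\Big\|^2\lesssim\frac{h(z)}{m^2}\sum_{i:z_i=a}w_i(a).$$
Consequently,
$$\|F\|_F^2\lesssim\frac{h(u)h(z)}{m^2}\le\frac{\gamma h(u)}m\le\gamma^2,\qquad\|\Theta F\|_F^2\lesssim\gamma^2\ell(z),\qquad\|\Theta X_*\|_F^2=\ell(u).$$
Substitute these bounds in (7.3) and use $1/m\le\gamma$. This gives
$$\|A\|_F^2\lesssim\frac{\gamma h(u)}m,\qquad\|\Theta A\|_F^2\lesssim\gamma^2\{\ell(u)+\ell(z)\},\qquad|\operatorname{tr}(\Theta A\Theta^T)|\lesssim\gamma\{\ell(u)+\ell(z)\}.$$
In particular, $\|A\|\lesssim\gamma$ and $d\|A\|_F^2\lesssim\gamma\ell(u)d/(m\Delta^2)\le\gamma\ell(u)/\kappa$. Finally, $\operatorname{tr}A=0$ for Hartigan's weights, and $|\operatorname{tr}A|\lesssim h(u)/m$ for Lloyd's. The lemma follows from (7.2). ∎

**Proof of Lemma 4.2.** Fix $j$ and $b\ne a=z_j^*$. Write $w=w_j(b)$, and abbreviate $x_a=x_{ja}(z^*)$ and $c_a=c_{ja}(z^*)$, and likewise for $b$. Then $M_j(b;z^*)=\langle Y^TY,A\rangle$ with $2A=c_bx_bx_b^T-c_ax_ax_a^T$. We have
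$$\Theta x_a=0,\qquad\|\Theta x_b\|^2=w,\qquad\|x_a\|^2=\langle x_a,x_b\rangle=1-\frac1{n_a},\qquad\|x_b\|^2=1+\frac1{n_b}.$$
For Lloyd's weights, $4\|A\|_F^2=(1+1/n_b)^2-(1-1/n_a)^2$. For Hartigan's, $4\|A\|_F^2=2(1/n_a+1/n_b)/(1+1/n_b)$. In both cases $\|A\|_F^2\le1/m$ and $\operatorname{tr}A\ge0$.

By (7.2), the margin has mean at least $(1-1/m)w/2$. Its variance is at most $(1+1/m)w+2d/m\le(1+1/m)w/\kappa$. Lemma 7.1 gives, uniformly in $j$ and $b$,
$$\mathbb P(M_j(b;z^*)\le\delta w)\le\exp\big(-(1-o(1))\kappa w/8\big).$$
Since $\kappa\Delta^2\to\infty$, the product of this bound with $w$ is eventually decreasing on $w\ge\Delta^2$. Summing over $j$ and $b$ proves the lemma. ∎

**Proof of Theorem 4.2.** Enlarge $\tau$ if necessary, so that $\tau\ge m\Delta^2/r$. We still have $\gamma\to0$. Put $\varepsilon=\gamma$ for Hartigan's iteration and $\varepsilon=\gamma+d/(m\Delta^2)$ for Lloyd's, and take $\delta=\rho=\varepsilon^{1/6}$.

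An admissible pair has $h(u)\le\gamma m$ and $\ell(u)+\ell(z)\le2\ell(u)/\rho$. By Lemma 4.1, $\mathbb ER\le\delta\ell(u)/2$ for large $p$. Lemma 7.1 then gives, for a constant $c'>0$,
$$\mathbb P(R>\delta\ell(u))\le\exp(-c'\delta^2\rho\,\kappa\ell(u)/\varepsilon)\le\exp(-3\kappa\ell(u)/\rho),$$
because $\delta^2\rho^2/\varepsilon\to\infty$. So Condition I holds with $s=\kappa$, $K=1$ and $\eta_1=0$. We have $\zeta\le4pk\Delta^2e^{-r^2}/r^2$ and $sw_{\min}\ge r^2$.

By Lemma 4.2 and Markov's inequality, with probability at least $1-e^{-r}$,
$$\xi(\delta)+\zeta\le pk\Delta^2e^{-(1-o(1))r^2/8}\le\alpha^{-1}m\Delta^2k^2e^{-(1-o(1))r^2/8}.$$
By (4.1), the right side is at most $m\Delta^2e^{-c''r^2}=o(\tau)$ for a constant $c''>0$. Thus Condition II holds, and Theorem 3.1 gives the recursion.

Iterating the recursion, we find for $t\ge\log p$ that $h(z^{(t)})\le H+\rho^t\tau/\Delta^2\le H+1/2$, where $H=pke^{-(1-o(1))r^2/8}$. A nonnegative integer that is at most $H+1/2$ is at most $2H$. This proves (4.3). ∎

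**Proof of Proposition 4.1.** The proof has three steps. We condition on the empirical centers $\hat\theta_a=\hat\theta_a(z^*)$ in order to keep the sharp constant.

*Step 1: the empirical centers.* Let $\mathcal F$ be the event that, for all $a\ne a'$,
$$\Big|\,\|\hat\theta_a-\hat\theta_{a'}\|^2-\|\theta_a-\theta_{a'}\|^2-d\Big(\frac1{n_a}+\frac1{n_{a'}}\Big)\Big|\le m^{-1/4}\|\theta_a-\theta_{a'}\|^2.$$
The variable inside the absolute value is centered and has variance at most $8\|\theta_a-\theta_{a'}\|^2/(m\kappa)$. Its quadratic part has norm at most $2/m$. By Lemma 7.1, $\mathbb P(\mathcal F^c)\le k^2e^{-\sqrt m\,r^2/24}\to0$.

Fix $z\in\mathcal Z$. Let the columns of $U,V\in\mathbb R^{p\times k}$ be the unit-norm indicators of the clusters of $z^*$ and of $z$, respectively. The $k$-means objective at $z$ is $\|Y\|_F^2-\|YV\|_F^2$. Put
$$T=U^TVV^TU,\qquad L=L(z)=\operatorname{tr}\big(\Theta U(I-T)U^T\Theta^T\big).$$
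The matrix $T$ has nonnegative entries, satisfies $0\preceq T\preceq I$, and fixes the vector $(\sqrt{n_a})_a$. For $i\ge1$, set $\omega^{(i)}_{aa'}=\sqrt{n_an_{a'}}\,(T^i)_{aa'}\ge0$. These weights have row sums $n_a$, and hence
$$\operatorname{tr}\big(\Theta U(I-T^i)U^T\Theta^T\big)=\frac12\sum_{a\ne a'}\omega^{(i)}_{aa'}\|\theta_a-\theta_{a'}\|^2,\qquad\operatorname{tr}(I-T^i)=\frac12\sum_{a\ne a'}\omega^{(i)}_{aa'}\Big(\frac1{n_a}+\frac1{n_{a'}}\Big).\tag{7.4}$$
The first identity also holds with $Y$ and $\hat\theta$ in place of $\Theta$ and $\theta$. Since $I-T^i\preceq i(I-T)$, on $\mathcal F$ we have
$$\big|\operatorname{tr}(YU(I-T^i)U^TY^T)-\operatorname{tr}(\Theta U(I-T^i)U^T\Theta^T)-d\operatorname{tr}(I-T^i)\big|\le i\,m^{-1/4}L.\tag{7.5}$$
For $i=1$ we have $\omega^{(1)}_{aa'}=\sum_bN_{ab}N_{a'b}/N_b$, whose off-diagonal sum is $Q(z)$. Thus (7.4) gives
$$L\ge\Delta^2Q/2,\qquad d\operatorname{tr}(I-T)\le dQ/m\le(1/\kappa-1)L.\tag{7.6}$$

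*Step 2: a fixed partition.* Write $YV=YU(U^TV)+(Y-\Theta)(I-UU^T)V$. The second term is independent of $YU$, and its rows have covariance $I-V^TUU^TV$. Let $x_1,\dots,x_k\in[0,1]$ be the eigenvalues of $I-T$, and let $\hat y_1,\dots,\hat y_k$ be the images under $YU$ of corresponding orthonormal eigenvectors. By a singular value decomposition of $U^TV$, given $YU$ the variable $\|YV\|_F^2$ is distributed as
$$\sum_a\|\sqrt{1-x_a}\,\hat y_a+\sqrt{x_a}\,G_a\|^2,$$
where the $G_a\sim\mathcal N(0,I_d)$ are independent.

Fix a small $\varepsilon>0$, and put $y=(1-\varepsilon)\kappa/2$ and $\phi(x)=(1-y)x/(1-yx)$. The noncentral chi-square moment generating function gives
$$\Gamma:=\log\mathbb E\big[e^{\frac y2(\|YV\|_F^2-\|YU\|_F^2)}\,\big|\,YU\big]=-\frac d2\sum_a\log(1-yx_a)-\frac y2\operatorname{tr}\big(YU\phi(I-T)U^TY^T\big).$$
With $\vartheta=y/(1-y)\le(1-\varepsilon)/(1+\varepsilon)$, we have the expansion
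$$\phi(I-T)=(I-T)(I+\vartheta T)^{-1}=(1+\vartheta)\sum_{i\ge1}(-\vartheta)^{i-1}(I-T^i).$$
Apply (7.5) term by term, and use $\phi(x)\ge(1-y)x$. On $\mathcal F$ this yields
$$\Gamma\le-\frac{y(1-y)}2L+\frac d2\sum_a\{-\log(1-yx_a)-y\phi(x_a)\}+C_\varepsilon m^{-1/4}\kappa L.$$
For $v=yx$ we have $-\log(1-v)\le v+v^2/(2(1-v))$. Since $y\le1/2$,
$$-\log(1-v)-\frac{(1-y)v}{1-v}\le yv+\Big(y-\frac12\Big)\frac{v^2}{1-v}\le y^2x.$$
Together with (7.6), this shows that
$$\Gamma\le-\frac{yL}2+\frac{y^2L}{2\kappa}+o(\kappa L)=-(1-\varepsilon^2-o(1))\frac{\kappa L}8.$$
Hence, for large $p$ and every $z\in\mathcal Z$,
$$\mathbb P\big(\mathcal F\cap\{\|YV\|_F\ge\|YU\|_F\}\big)\le e^{-(1-\varepsilon)\kappa L(z)/8}.\tag{7.7}$$

*Step 3: the union bound.* Put $x=(1-2\varepsilon)r^2/16$. By (4.1), if $\varepsilon$ is small enough then $x\ge(1+c')\log k$ for some $c'>0$. When $L(z)>m\Delta^2/r$, (7.6) gives
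$$(1-\varepsilon)\kappa L(z)/8\ge xQ(z)+\varepsilon mr/8.$$
By Lemma 7.2, the sum of (7.7) over these partitions is at most $\exp(o(m)-\varepsilon mr/8)$, which tends to zero.

So with probability tending to one, $L(z^{(0)})\le m\Delta^2/r$ and $Q(z^{(0)})\le2m/r$. Label the blocks as in Lemma 7.2. Then $N_{bb}\ge N_b/2$ for all $b$, and (7.4) gives
$$L\ge\sum_b\frac{N_{bb}}{N_b}\sum_{a\ne b}N_{ab}\|\theta_a-\theta_b\|^2\ge\tfrac12\ell(z^{(0)}).\qquad∎$$

**Proof of Theorem 4.1.** As in [2, 16], we put a prior on the centers and compare clustering with supervised classification. Since $r^2\le(8-c)\log(pk)$ and $k\le p$, we have $pq\ge e^{c_0r^2}$ for a constant $c_0>0$. Fix $\varepsilon>0$ with $5\varepsilon\le\min(\varepsilon_0,c_0,1)$.

*Step 1: the prior.* Give $N=\lfloor pe^{-\varepsilon r^2}\rfloor$ *free* points independent uniform labels. Distribute the other points deterministically and as evenly as possible. In each cluster, designate $m_0=\lfloor(p-N)/k\rfloor=(1+o(1))m$ of these as *anchors*.

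Let $f=\frac12\sqrt{p/k}$. By Bennett's inequality, the number of free points in a given cluster deviates from $N/k$ by $f$ or more with probability at most
$$2\exp\Big\{-\frac f2\log\Big(1+\frac{e^{\varepsilon r^2}}{4f}\Big)\Big\}.$$
This expression decreases in $f$, and eventually $f\ge8/\varepsilon$, so it is eventually at most $2e^{-2r^2}$. Since $k\le e^{r^2}$, the size constraints of $\mathcal M(\Delta)$ hold with probability tending to one.

Draw the centers independently from $\mathcal N(0,\sigma^2I_d)$, where $2d\sigma^2=(1+\iota)\Delta^2$ and $\iota=(\log k/d)^{1/4}$. By chi-square concentration, with probability tending to one all squared distances between centers lie within a factor $1\pm\iota/3$ of $2d\sigma^2$. The prior therefore gives $\mathcal M(\Delta)$ probability tending to one, and it suffices to prove the bound under the prior.

Given the anchors, $\theta_a\sim\mathcal N(\bar\theta_a,vI_d)$ with $v=\sigma^2/(1+m_0\sigma^2)\le1/m_0$. The posterior means $\bar\theta_a$ are independent $\mathcal N(0,(\sigma^2-v)I_d)$ vectors, and
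$$2d(\sigma^2-v)=\frac{2dm_0\sigma^4}{1+m_0\sigma^2}=(1+o(1))r^2.$$
With probability tending to one, uniformly over $a\ne b$,
$$\|\bar\theta_a-\bar\theta_b\|^2=(1+o(1))r^2,\qquad|\langle\theta_a-\bar\theta_a,\bar\theta_b-\bar\theta_a\rangle|\le m_0^{-1/4}r^2.\tag{7.8}$$
The first claim is again chi-square concentration. For the second, given $\bar\theta$ the inner product is a centered Gaussian with variance at most $2r^2/m_0$, and a union bound applies.

*Step 2: many free points are closer to a wrong posterior mean.* Condition on $(\theta,\bar\theta)$ satisfying (7.8). For a free point $j$, let $I_j$ be the event that $\|Y_j-\bar\theta_b\|\le\|Y_j-\bar\theta_{z_j^*}\|$ for some $b\ne z_j^*$. These events are conditionally independent. Given also $z_j^*=a$, the variables
$$X_b=\frac{\langle Y_j-\theta_a,\bar\theta_b-\bar\theta_a\rangle}{\|\bar\theta_b-\bar\theta_a\|},\qquad b\ne a,$$
are standard Gaussians. By (7.8), their correlations are at most some $\varrho=1/2+o(1)$, and $I_j$ occurs if $\max_bX_b\ge x$, for some $x=(1+o(1))r/2$.

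By Slepian's inequality, we may compare them with $\sqrt\varrho\,G_0+\sqrt{1-\varrho}\,G_b$, where the $G$'s are independent standard Gaussians. As in the classical calculation for orthogonal signals [5],
$$\mathbb P(I_j\mid\theta,\bar\theta)\ge\bar\Phi(\sqrt\varrho\,x)\cdot\tfrac12\min\{1,(k-1)\bar\Phi(\sqrt{1-\varrho}\,x)\}\ge qe^{-\varepsilon r^2}$$
for large $p$. Since $Nqe^{-\varepsilon r^2}\to\infty$, at least $Nqe^{-\varepsilon r^2}/2$ of the events $I_j$ occur, with probability tending to one.

*Step 3: the non-anchor points add little information.* Now condition only on labels that satisfy the size constraints. Fix a free point $j$ and a label $b$. The number $n$ of non-anchor points other than $j$ with label $b$ is $o(m_0)$. Given all points except $j$, we have $\theta_b\sim\mathcal N(\bar\theta_b+D,(v-\omega)I_d)$, where $\omega=nv^2/(1+nv)$ and $D\sim\mathcal N(0,\omega I_d)$.

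Let $\Gamma_{jb}$ be the log-ratio, evaluated at $Y_j$, of the densities of $\mathcal N(\bar\theta_b+D,(1+v-\omega)I_d)$ and $\mathcal N(\bar\theta_b,(1+v)I_d)$. With $X=Y_j-\bar\theta_b$,
$$\Gamma_{jb}=\frac d2\log\frac{1+v}{1+v-\omega}+\frac{2\langle X,D\rangle-\|D\|^2-\omega\|X\|^2/(1+v)}{2(1+v-\omega)}.$$
The coordinate pairs of $(X,D)$ are i.i.d. centered Gaussian vectors. The covariance within a pair is $\omega$ if $b=z_j^*$ and zero otherwise. Each coordinate of $X$ has variance $\varsigma^2\le2+2r^2/d$.

Since $m_0v^2\le\sigma^2-v$, we have $d\omega=o(r^2)$. Also $r^2\lesssim\log k+\log m_0$ and $d\gg\log k$, so $\omega r^2/d\le r^2/(dm_0)\to0$. It follows that
$$\varsigma^2\omega=o(1),\qquad d\varsigma^2\omega=o(r^2).$$
Thus $\Gamma_{jb}$ is a Gaussian quadratic with mean and variance $o(r^2)$, and its quadratic part has norm $o(1)$. These bounds are uniform in $j$, $b$ and the labels. By Lemma 7.1, $\mathbb P(|\Gamma_{jb}|>\varepsilon r^2/2)\le e^{-2r^2}$ for large $p$. The expected number of free points at which this happens for some $b$ is at most $Ne^{-r^2}=o(Nqe^{-\varepsilon r^2})$.

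Let $\Pi$ be the posterior distribution of the free labels given $Y$. Call a free coordinate *flexible* for $z$ if changing that coordinate alone can produce $z'\ne z$ with $\Pi(z')\ge e^{-\varepsilon r^2}\Pi(z)$. For $z=z^*$, the ratio $\Pi(z')/\Pi(z)$ is the ratio of the predictive densities of $Y_j$ under the two labels, given all the other points and their labels. Hence $j$ is flexible for $z^*$ whenever $I_j$ occurs and $\max_b|\Gamma_{jb}|\le\varepsilon r^2/2$.

Let $\mathcal G=\mathcal G(Y)$ be the set of labelings with at least $S=pqe^{-3\varepsilon r^2}$ flexible coordinates. By Step 2 and Markov's inequality, $\mathbb P(z^*\in\mathcal G)\to1$.

*Step 4: the posterior cannot concentrate.* Let $t=\min\{pqe^{-\varepsilon_0r^2},p/(3k)\}$, so that $t<m_0/2$. If $h_*(\hat z)\le t$, a majority vote on the anchors identifies the optimal relabeling of $\hat z$. It therefore suffices to show that no estimator $\tilde z$ of the free labels is within Hamming distance $t$ of the truth with nonvanishing probability.

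Fix $Y$, and let $\mathcal B$ be the set of $z\in\mathcal G$ within distance $t$ of $\tilde z$. Each $z\in\mathcal B$ has at least $S-t$ flexible coordinates $j$ with $z_j=\tilde z_j$. For each such pair $(z,j)$, choose a labeling $z'$ as in the definition of flexibility. A given $z'$ arises from at most $t+1$ pairs. Indeed, it differs from $\tilde z$ in at most $t+1$ coordinates, $j$ is one of them, and $z$ is recovered by resetting that coordinate to $\tilde z_j$. Therefore
$$(S-t)e^{-\varepsilon r^2}\,\Pi(\mathcal B)\le t+1.$$
Both $t$ and $1$ are at most $pqe^{-5\varepsilon r^2}$, so $\Pi(\mathcal B)\le4e^{-\varepsilon r^2}$ for large $p$. Averaging over $Y$ and adding $\mathbb P(z^*\notin\mathcal G)$ completes the proof. ∎

**Proof of Corollary 4.1.** Part 1 follows from Theorem 4.1, Theorem 4.2 and Proposition 4.1.

For part 2, note that $\Delta_*$ solves $\Delta^4/(\Delta^2+2kd/p)=8\log(pk)$. If $\Delta^2\ge(1+c)\Delta_*^2$, then eventually
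$$r^2\ge(8+c)\log(pk)\ge(16+2c)\log k.$$
So (4.1) holds, and the right side of (4.3) tends to zero. For the converse, the classes $\mathcal M(\Delta)$ are nested, so we may assume $\Delta^2=(1-c)\Delta_*^2$ with $c\le1/2$. Theorem 4.1 then applies and gives $h_*>0$ with worst-case probability tending to one. ∎

**Proof of Corollary 4.2.** We have $s_0^2\ge r^2\ge c_1p/m$. By the result of [7] quoted above, with probability tending to one the relabeled initializer has loss at most
$$pe^{-c_2r^2}\max_{a,b}\|\theta_a-\theta_b\|^2\le\alpha^{-1}m\Delta^2\,k\,e^{-(c_2-o(1))r^2}.$$
This is $o(m\Delta^2)$, because $k\lesssim r^2$. Now apply Theorem 4.2. ∎

### 7.3 Proofs in Section 5

**Proof of Theorem 5.1.** Let $\lfloor p/4\rfloor$ free labels be independent and uniform, and set the others equal to $I_d$. Given $\hat Z$, let $\hat V$ be its most frequent value on the fixed coordinates, and put $\tilde Z_j=\hat Z_j\hat V^T$. If $\hat Z$ makes fewer than $p/4$ errors after optimal alignment, then $\hat V$ is that alignment. So in every case, the number of aligned errors of $\hat Z$ is at least the number of errors of $\tilde Z$ on the free coordinates.

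When all the other labels are revealed, a sufficient statistic for $Z_j^*$ is $\Lambda Z_j^*+G$, where $G$ is a standard Gaussian matrix. Let $P_d(\Lambda)$ be the Bayes error of this problem. It is nonincreasing in $\Lambda$ and is attained by maximum likelihood. It remains to show that $P_d(\Lambda)\gtrsim\min\{1,d^2\bar\Phi(\Lambda)\}$.

By symmetry, take $Z_j^*=I_d$. Maximum likelihood fails if
$$S=\#\{a<b:G_{ab}+G_{ba}-G_{aa}-G_{bb}>2\Lambda\}$$
is positive, and $\mathbb ES=\binom d2\bar\Phi(\Lambda)$. The Gaussian variables in this definition are independent for disjoint pairs and have correlation $1/4$ for pairs sharing one index. Hence
$$\mathbb ES^2\le\mathbb ES+(\mathbb ES)^2+d^3e^{-4\Lambda^2/5}.$$
If $\Lambda^2\ge3.5\log d$, the last term is $o(\mathbb ES)$. Then $\mathbb P(S>0)\ge(\mathbb ES)^2/\mathbb ES^2\gtrsim\min(1,\mathbb ES)$. If $\Lambda^2<3.5\log d$, then $d\to\infty$, and the first case gives $P_d(\Lambda)\ge P_d(\sqrt{3.5\log d})\gtrsim1$. ∎

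**Proof of Lemma 5.1.** Put $A_j=Z_j^*-U_j$ and $B_i=Z_i^*-Z_i$. Then
$$R(U;Z)=\lambda\sum_{i\ne j}\langle Y_{ji},A_jB_i^T\rangle.$$
A nonzero difference of permutation matrices has Frobenius norm at least $2$. Hence
$$\mathbb ER\le\lambda^2\sum_j\|A_j\|_F\sum_i\|B_i\|_F\le\frac{\lambda^2\ell(U)\ell(Z)}{4\Lambda^4}\le\frac{\gamma\ell(U)}4.$$
Each noise block appears in two terms, so
$$\operatorname{Var}R\le2\lambda^2\sum_{i,j}\|A_j\|_F^2\|B_i\|_F^2\le2\gamma\ell(U).\qquad∎$$

**Proof of Lemma 5.2.** At most $d^l$ permutation matrices differ from $Z_j^*$ in exactly $l$ rows, and each has weight $w=2l\Lambda^2$. Its margin at $Z^*$ has distribution $\mathcal N(w/2,w)$. Put $\vartheta=d\,e^{-(1-2\delta)^2\Lambda^2/4}$, which tends to zero by assumption. Then
$$\mathbb E\,\xi(\delta)\le p\sum_{l\ge2}2l\Lambda^2\vartheta^l\lesssim p\Lambda^2\vartheta^2,\qquad\Psi(1)\le p\sum_{l\ge2}(de^{-2\Lambda^2})^l\lesssim pd^2e^{-4\Lambda^2}.\qquad∎$$

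**Proof of Theorem 5.2.** Enlarge $\tau$ so that $\tau\ge p\Lambda$, and take $\delta=\rho=\gamma^{1/4}\to0$. By Lemma 5.1, for large $p$ every admissible pair satisfies
$$\mathbb P(R>\delta\ell(U))\le\exp\big(-\delta^2\ell(U)/(16\gamma)\big)\le\exp(-3\ell(U)/\rho).$$
So Condition I holds with $s=K=1$ and $\eta_1=0$. By Lemma 5.2 and Markov's inequality, with probability at least $1-e^{-\Lambda}$,
$$\xi(\delta)+\zeta\le pd^2e^{-(1-o(1))\Lambda^2/2}=o(p).$$
This gives Condition II, and Theorem 3.1 yields the recursion. The bound on $h$ follows as in the proof of Theorem 4.2. ∎

**Proof of Proposition 5.1.** A labeling $Z$ partitions $[p]\times[d]$ into $d$ blocks of size $p$, by placing $(j,l)$ in block $b$ when $(Z_j)_{lb}=1$. The objective depends only on this partition. Relabeling the blocks amounts to multiplying every $Z_j$ on the right by the same permutation. With $Q$ as in Lemma 7.2,
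$$\sum_{i<j}\|Z_iZ_j^T-Z_i^*Z_j^{*T}\|_F^2=p^2d-\sum_{a,b}N_{ab}^2=pQ.$$
The probability that $Z$ scores at least as well as $Z^*$ is therefore at most $e^{-\lambda^2pQ/8}\le e^{-\Lambda^2Q/8}$.

Apply Lemma 7.2 with $k=d$, $m=p$ and $x=(1-\varepsilon)\Lambda^2/8$, for a small fixed $\varepsilon>0$. The probabilities of the partitions with $Q>p/\Lambda$ sum to at most $\exp(o(p)-\varepsilon p\Lambda/8)$, which tends to zero. Hence, with probability tending to one, a relabeling of $Z^{(0)}$ misplaces at most $p/\Lambda$ points. Each of them contributes $2\Lambda^2$ to the loss. ∎
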